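\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{The regularity threshold for flows of adapted vector fields on Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The adapted $W$--valued vector fields on the classical Wiener space which have a divergence are the tangent processes $\int a\,d\om+\int b\,ds$, with $a$ skew symmetric. We prove that such a field generates a quasiinvariant flow, unique among regular semimartingale solutions, if its coefficients have two Malliavin derivatives in $L^p$, $p\ge2$, the coefficient $a$ is H\"older continuous along the path of some order above $1/p$, and the norm of $b$ has a Gaussian tail. No derivative needs to be exponentially integrable, and none is taken outside the Cameron--Martin space. Neither the number $2$ nor the exponent $1/p$ can be lowered. In particular, there is a divergence--free adapted vector field whose coefficient has bounded Malliavin derivatives of all orders and which generates no flow at all.
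\end{abstract}

\noindent{\sc Key Words:} Wiener Space, Tangent Processes, Quasiinvariant Flows, DiPerna--Lions Theory.

\section{Introduction}

Vector fields on Wiener space $(W,H,\mu)$ with values in the Cameron--Martin space $H$ have a satisfactory theory of flows. These were first constructed under exponential moment conditions on the gradient and on the divergence (\cite{Cru}, \cite{P}, \cite{BM}). Later the DiPerna--Lions theory \cite{DL} was brought to infinite dimensions, and one Malliavin derivative in $L^p$ took the place of the exponential moments of the gradient (\cite{AF}, \cite{FL}, \cite{AT}). But $H$ is only a part of the tangent space. Infinitesimal rotations of the path, and vector fields on a Riemannian path space read through the It\^o map (\cite{D92}, \cite{Hsu}, \cite{CM}, \cite{D99}), lead to the {\em tangent processes}
\begin{equation}\label{tp}
v=\int_0^\cdot a(s)\,d\om(s)+\int_0^\cdot b(s)\,ds,\qquad a+a^T=0,
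\end{equation}
with adapted $a$ and $b$. Such a field is $H$--valued only when $a=0$.

The general existence theorems for fields which leave $H$ in a nonlinear way have remained of the first kind. Cipriano and Cruzeiro \cite{CC} and Gong and Zhang \cite{GZ} treated \eqref{tp} under conditions which include exponential integrability of derivatives of the coefficients. Anticipating fields were admitted in \cite{HUZ} and \cite{Z}. Mayer-Wolf and Zakai \cite{MZ} extended the divergence to $W$--valued fields and constructed flows for those which are differentiable along all of $W$, again with exponential moments. They pointed out (\cite[Remark 2.1]{MZ}) that this kind of differentiability is very restrictive, and that they saw no way to do without it. The question is thus whether differentiability in the ordinary sense of the Malliavin calculus is enough for a $W$--valued field to generate a flow, and if so, how much of it.

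We answer this question for adapted fields. Let the coefficient $s\mapsto a(s)$ belong to $C^\alpha([0,1];\DD_{p,\sigma})$, where $2\le p<\infty$. We show that
\begin{itemize}
\item[(a)] if $\sigma\ge2$ and $\alpha>1/p$, and if $b$ is in $\DD_{p,2}$ and has a Gaussian tail, then $v$ generates a quasiinvariant flow, which is unique among regular semimartingale solutions (Theorem~\ref{exists});
\item[(b)] if $\sigma<2$, whatever $\alpha$, or if $\alpha<1/p$, whatever $\sigma$, there may be no flow, adapted or not, even though $b=0$ and $a$ is bounded and time independent (Theorem~\ref{noflow}).
\end{itemize}
Part (a) is a DiPerna--Lions theorem for tangent processes. In the second example of (b) all the Malliavin derivatives of $a$ are bounded. So for general $W$--valued fields the answer is negative: no amount of smoothness along $H$ can replace the hypothesis of \cite{MZ}.

Section~\ref{prelim} fixes the notation and checks that \eqref{tp} is the general form of an adapted field with a divergence. Section~\ref{rot} contains the main analytic tool, an estimate for the change of a Wiener functional under an {\em arbitrary} adapted rotation through a small angle. A rotation turns out to cost two derivatives where a shift costs one. The proof continues the rotation to complex angles and uses Stein's interpolation theorem \cite{St1}.

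Section~\ref{flows} proves (a). We use the logarithmic functional of Crippa and De Lellis \cite{CDL}, applied to a distance between the characteristics of two semimartingales. The estimate of Section~\ref{rot} replaces the maximal function of their argument.

Section~\ref{counter} proves (b). The loss of information along an infinite cascade is borrowed from Tsirelson's stochastic equation \cite{Ts}, and the accumulation of the cascade at a single instant from Depauw's vector field \cite{Dep}. The work consists in driving the cascade with very smooth coefficients. Section~\ref{add} draws a consequence for the transport equation and lists what is left open.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

Throughout, $W=C_0([0,1];\RR^d)$, $\mu$ is the Wiener measure and $(\calF_s)$ is the completed canonical filtration. The letter $s$ denotes the parameter of the path, while $r,t,\tau$ are flow times in a compact interval $I$. The symbol $|\cdot|$ stands for the Euclidean norm of a vector, the operator norm of a matrix and the Hilbert--Schmidt norm of a Malliavin derivative. We write $|\cdot|_2$ and $|\cdot|_\infty$ for the $L^2$ and $L^\infty$ norms in $s$, and $\|\cdot\|_p$ for $L^p$ norms with respect to a probability measure. Jointly measurable versions of stochastic integrals depending on a parameter are always understood.

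Let $\calS$ be the class of functionals $\varphi(l_1(\om),\dots,l_n(\om))$ with $l_j\in W^*$ and $\varphi\in C_b^\infty$. Let $P_\eps=e^{-\eps\calL}$ be the Ornstein--Uhlenbeck semigroup, and $\DD_{p,\sigma}$ the Sobolev space with norm $\|F\|_{p,\sigma}=\|(1+\calL)^{\sigma/2}F\|_p$. We use three known facts.
\begin{itemize}
\item[(i)] For $1<p<\infty$ and integer $m$, $\|F\|_{p,m}$ is equivalent to $\sum_{j\le m}\|\nabla^jF\|_p$ (Meyer's inequalities, cf.\ \cite{U}).
\item[(ii)] For $1<p<\infty$ and $0\le\sigma\le2$, $\ \|F\|_{p,\sigma}\le C\|F\|_p^{1-\sigma/2}\|F\|_{p,2}^{\sigma/2}$ (the moment inequality for fractional powers).
\item[(iii)] For $2\le p<\infty$, $\ \int_0^\infty\|\eps\calL P_\eps G\|_p^p\,\frac{d\eps}{\eps}\le C\|G\|_p^p$.
\end{itemize}
The last one follows by H\"older's inequality from the $L^p$ bounds for $\sup_\eps|\eps\calL P_\eps G|$ and for $(\int|\eps\calL P_\eps G|^2\frac{d\eps}{\eps})^{1/2}$, which hold for every symmetric diffusion semigroup (\cite[Chapters III and IV]{St2}).

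For a process $a$ and $0<\alpha\le1$, the norm in $C^\alpha([0,1];\DD_{p,\sigma})$ is
\[
\|a\|_{\alpha,p,\sigma}=\sup_s\|a(s)\|_{p,\sigma}+\sup_{s\ne s'}\frac{\|a(s)-a(s')\|_{p,\sigma}}{|s-s'|^\alpha}.
\]
H\"older classes of this kind were also used in \cite{KT}. Until the end of Section~\ref{flows}, $p\in[2,\infty)$ is fixed.

\subsection{Adapted Vector Fields}

As in \cite{MZ}, a field $v\in L^2(\mu;W)$ has the divergence $\delta v\in L^2(\mu)$ if $E\langle v,\nabla\Phi\rangle=E[\Phi\,\delta v]$ for all $\Phi\in\calS$. It is {\em adapted} if $v(s)$ is $\calF_s$--measurable for every $s$. By a {\em tangent process} $v=(a,b)$ we mean a field \eqref{tp} with progressive coefficients such that $E(|a|_2^2+|b|_2^2)<\infty$. The ``if'' part of the next statement is classical, and the converse is probably folklore.

\begin{proposition}\label{char}
An adapted $v\in L^2(\mu;W)$ has a divergence in $L^2(\mu)$ if and only if it is a tangent process. In this case $\delta v=\int_0^1b\cdot d\om$.
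\end{proposition}

\pf The divergence of $\int_0^\cdot b\,ds$ is the It\^o integral of $b$. If $a$ is bounded and skew symmetric, $E\Phi(\int_0^\cdot e^{\lambda a}d\om)$ does not depend on $\lambda$, and differentiating at $\lambda=0$ gives $\delta\int_0^\cdot a\,d\om=0$. Truncation removes the boundedness.

Conversely, write $\delta v=\int_0^1b\cdot d\om$. Then $M=v-\int_0^\cdot b\,ds$ is adapted and divergence--free. Let $s<s'$, $\Delta=\om(s')-\om(s)$, and test against $\varphi\,g(\Delta)$, where $\varphi\in\calS$ depends on $\om|_{[0,s]}$ and $g$ is a polynomial with $Eg(\Delta)=0$. Since $\langle M,\nabla\varphi\rangle$ is $\calF_s$--measurable, we obtain
\[
E\big[\varphi\,\nabla g(\Delta)\cdot(M(s')-M(s))\big]=0.
\]
Linear $g$ show that $M$ is a martingale, so $M=\int_0^\cdot a\,d\om$. The choice $g(x)=x_ix_j-\delta_{ij}(s'-s)$ then gives $a_{ij}+a_{ji}=0$. \qed

Now let $B$ be a $d$--dimensional Brownian motion on a filtered probability space satisfying the usual conditions. An {\em It\^o path} $X=(R,u)$ is a process
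\begin{equation}\label{itopath}
X=\int_0^\cdot R(s)\,\big(dB(s)+u(s)\,ds\big),
\end{equation}
where $R$ and $u$ are progressive, $R$ is orthogonal and $|u|_2<\infty$ a.s. The pair $(R,u)$ is determined by $X$. We measure the distance between two It\^o paths by the random variable
\[
D(X,X')=|R-R'|_\infty+|u-u'|_2.
\]
Constants denoted by $C_K$ may depend on $K$, but not on the paths.

\begin{lemma}\label{girsanov}
Let $X=(R,u)$ be an It\^o path and $\Phi\ge0$ a Borel function on $W$.
\begin{itemize}
\item[a)] If $|u|_2\le K$ a.s., there is an equivalent probability $Q$ under which $B+\int_0^\cdot u\,ds$, and hence $X$, is a Brownian motion, and $EZ\le C_K\|Z\|_{L^p(Q)}$ for every $Z\ge0$.
\item[b)] In general $E[\Phi(X);\,|u|_2\le K]\le C_K\|\Phi\|_p$. In particular the law of $X$ is absolutely continuous with respect to $\mu$.
\item[c)] $E\Phi(X)\le\log\int e^\Phi d\mu+\frac12E|u|_2^2$.
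\end{itemize}
\end{lemma}

\pf Part a) is Girsanov's theorem together with H\"older's inequality, with $C_K=e^{K^2/(2p-2)}$. In this case the relative entropy of $P$ with respect to $Q$ is $\frac12E|u|_2^2$, so c) is the entropy inequality. In general, stop $u$ when $\int_0^s|u|^2$ exceeds $K^2$. This does not change $X$ on $\{|u|_2\le K\}$, which gives b), and c) follows as $K\to\infty$. \qed

Thus Wiener functionals can be evaluated at It\^o paths. As usual, an It\^o integral on $W$ evaluated at $X$ is the corresponding integral against $dX$.

\section{Wiener Functionals under Adapted Rotations}\label{rot}

\subsection{The Ornstein--Uhlenbeck Semigroup}

The following inequality assumes no regularity of the rotation, which may even depend on randomness other than $B$. This is essential, since it will be applied to the rotation between two unknown solutions.

\begin{theorem}\label{bernstein}
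Let $\gamma$ be progressive and skew symmetric with $|\gamma|\le\eta$, and let $B'=\int_0^\cdot e^{\gamma}dB$. Then for all $F\in L^p(\mu)$ and $\eps>0$
\begin{equation}\label{bern}
\|(P_\eps F)(B')-(P_\eps F)(B)\|_p\le\frac{p\,\eta}{2\eps}\,\|F\|_p.
\end{equation}
\end{theorem}

\pf Let $F$ be a finite sum of iterated It\^o integrals of $\om$ with bounded kernels. Given a bounded progressive complex matrix process $M$, let $\Gamma(M)F$ be the result of replacing each $d\om(s)$ in $F$ by $M(s)\,dB(s)$. (For real contractions this is essentially the generalized Mehler transform of \cite[Section 4]{HUZ}.) We claim that
\begin{equation}\label{contraction}
|M|\le1\quad\Longrightarrow\quad\|\Gamma(M)F\|_2\le\|F\|_2.
\end{equation}
Write $F=EF+\int_0^1g(s)\cdot d\om(s)$. The components of $g(s)$ are sums of the same kind and of lower degree, and $\Gamma(M)F=EF+\int_0^1\Gamma(M)g(s)\cdot M(s)\,dB(s)$. By It\^o's isometry and induction on the degree,
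\[
E|\Gamma(M)F|^2\le|EF|^2+\int_0^1E|\Gamma(M)g(s)|^2ds\le|EF|^2+\int_0^1E|g(s)|^2ds=E|F|^2.
\]

For complex $z$ put $A(z)=\Gamma(e^{-\eps}e^{z\gamma/\eta})$. An iterated integral is a bounded multilinear function of the matrices in its integrators, so $z\mapsto A(z)F$ is entire with values in $L^2$. Since $\gamma$ is real and skew symmetric, $|e^{z\gamma/\eta}|\le e^{|\mathrm{Im}\,z|}$. By \eqref{contraction}, $A(z)$ extends to a family of contractions from $L^2(\mu)$ to $L^2(P)$ on the strip $|\mathrm{Im}\,z|\le\eps$, strongly continuous there and analytic inside.

For real $\lambda$ the process $B^\lambda=\int_0^\cdot e^{\lambda\gamma/\eta}dB$ is a Brownian motion, and $A(\lambda)F=(P_\eps F)(B^\lambda)$. Hence $A(\lambda)$ is also a contraction in $L^\infty$. Apply Stein's interpolation theorem between the real axis and a line $\mathrm{Im}\,z=\eps'$, $|\eps'|\le\eps$. It shows that $A(z)$ is a contraction in $L^p$ on $\mathrm{Im}\,z=2\eps'/p$, and thus on the whole strip $|\mathrm{Im}\,z|\le2\eps/p$. Cauchy's estimate gives $\|A'(\lambda)F\|_p\le\frac p{2\eps}\|F\|_p$ for real $\lambda$. Integrate over $0\le\lambda\le\eta$. \qed

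\subsection{A Comparison Estimate}

Let $Y=L^p(\mathfrak m)$ for some $\sigma$--finite measure $\mathfrak m$, and let $\DD_{p,2}(Y)=L^p(\mathfrak m;\DD_{p,2})$, whose elements we regard as $Y$--valued Wiener functionals. By Fubini's theorem, \eqref{bern} and fact (iii) hold for $Y$--valued functionals. For $F\in\DD_{p,2}(Y)$ and $0<\eta\le1$ set
\[
g_\eps=\eps\calL P_\eps\calL F,\qquad
\ell_F(\eta)=\|F\|_{p,2}+\int_0^1\min\Big(\frac\eps\eta,1\Big)\|g_\eps\|_p\,\frac{d\eps}{\eps}.
\]

\begin{lemma}\label{modulus}
a) $\ell_F(\eta)\le C\|F\|_{p,2}\log^{1-1/p}(e/\eta)$, and $\ell_F(\eta)=o(\log^{1-1/p}(1/\eta))$ as $\eta\to0$.

\noindent b) If $U$ is progressive and orthogonal with $|U-\Id|\le\eta$, then
\[
\Big\|F\Big(\int_0^\cdot U\,dB\Big)-F(B)\Big\|_p\le C\eta\,\ell_F(\eta).
\]
\end{lemma}

\pf a) We have $\int_0^1\min(\eps/\eta,1)^{p/(p-1)}\frac{d\eps}\eps\le\log(e/\eta)$, so the bound follows from H\"older's inequality and fact (iii). The range $\eps>\eps_0$ contributes a bounded amount as $\eta\to0$, while $\int_0^{\eps_0}\|g_\eps\|_p^p\frac{d\eps}\eps$ is small with $\eps_0$. This gives the second claim.

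b) The principal logarithm $\gamma=\log U$ is skew symmetric with $|\gamma|\le\pi\eta/2$. Taylor's formula for $\eps\mapsto P_\eps F$ on $[0,2]$ reads
\[
F=P_1\big(P_1F+2P_1\calL F\big)+4\int_0^1P_\eps g_\eps\,d\eps.
\]
By \eqref{bern} and the triangle inequality, the rotation changes $P_\eps G$ by at most $C\min(1,\eta/\eps)\|G\|_p$ in $L^p$. Apply this to each term. \qed

For $0<\eta\le\frac12$ let $m=\lceil\log_2(1/\eta)\rceil$ and
\[
\Theta_F(\eta)=\Big(\sum_{k=0}^m\ell_F(2^{-k})^p\Big)^{1/p}.
\]
By part a) of the lemma,
\begin{equation}\label{Theta}
\|F\|_{p,2}\le\Theta_F(\eta)\le C\|F\|_{p,2}\log(1/\eta),\qquad\Theta_F(\eta)=o(\log(1/\eta))\quad(\eta\to0).
\end{equation}

\begin{proposition}\label{compare}
Let $X=(R,u)$ and $X'=(R',u')$ be It\^o paths and $F\in\DD_{p,2}(Y)$. Then
\begin{equation}\label{comp}
E\left[\frac{\|F(X')-F(X)\|_Y}{D(X,X')+\eta}\,;\ |u|_2\le K,\ |u'|_2\le K\right]\le C_K\,\Theta_F(\eta).
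\end{equation}
\end{proposition}

\pf After stopping the drifts we may assume that $|u|_2,|u'|_2\le K$ everywhere. Put $X^\lambda=(R',(1-\lambda)u+\lambda u')$ for $0\le\lambda\le1$, and $D=D(X,X')$. We pass from $X$ to $X^0$ by a rotation and from $X^0$ to $X^1=X'$ by a shift.

For the shift, $X^\lambda=X^0+\lambda h$ with $|h|_H=|u'-u|_2\le D$. Let $N=\|\,|\nabla F|\,\|_Y$, so that $\|N\|_p\le C\|F\|_{p,2}$ by fact (i). Then
\[
\|F(X')-F(X^0)\|_Y\le D\int_0^1N(X^\lambda)\,d\lambda\qquad\text{a.s.}
\]
This is clear for cylindrical $F$, and extends by density and Lemma~\ref{girsanov}b). By the same lemma the shift contributes at most $C_K\|F\|_{p,2}$ to \eqref{comp}.

For the rotation we work under the measure $Q$ of Lemma~\ref{girsanov}a). Here $X$ is a Brownian motion and $X^0=\int_0^\cdot U\,dX$ with $U=R'R^T$. Let $V=|U-\Id|_\infty\le D$, and split the probability space into the events
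\[
\{V>1\},\qquad A_k=\{2^{-k-1}<V\le2^{-k}\}\quad(0\le k<m),\qquad A_m=\{V\le2^{-m}\}.
\]
On $A_k$ we have $(D+\eta)^{-1}\le2^{k+1}$. Define $U_k(s)=U(s)$ if $|U(s)-\Id|\le2^{-k}$, and $U_k(s)=\Id$ otherwise. This process is progressive, and $X^0=\int_0^\cdot U_k\,dX$ a.s.\ on $A_k$ by the local property of the It\^o integral. Lemma~\ref{modulus}b), applied to each $U_k$, gives
\[
E_Q\left(\frac{\|F(X^0)-F(X)\|_Y}{D+\eta}\right)^p\le(2\|F\|_p)^p+C\sum_{k=0}^m\ell_F(2^{-k})^p\le C\,\Theta_F(\eta)^p.
\]
Return to $P$ by Lemma~\ref{girsanov}a). \qed

\section{Tangent Processes and their Flows}\label{flows}

We now consider measurable families $v_t=(a_t,b_t)$, $t\in I$, of tangent processes. The first definition follows \cite{MZ}. It does not ask the flow to be adapted.

\begin{definition}\label{flowdef}
A {\bf flow} generated by $v$ is a family of maps $T_{r,t}:W\to W$, $r,t\in I$, measurable in $(t,\om)$, such that
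\begin{itemize}
\item[i)] for each $r$, almost surely, $T_{r,t}(\om)=\om+\int_r^tv_\tau(T_{r,\tau}(\om))\,d\tau$ for all $t$;
\item[ii)] for all $r,\tau,t$, $\ T_{\tau,t}\circ T_{r,\tau}=T_{r,t}$ a.s.;
\item[iii)] for all $r,t$, the law $T_{r,t}^*\mu$ of $T_{r,t}$ is absolutely continuous with respect to $\mu$.
\end{itemize}
\end{definition}

As in \cite{D92} and \cite{Hsu}, uniqueness is sought among semimartingales.

\begin{definition}\label{regdef}
A measurable family $X_t=(R_t,u_t)$, $t\in I$, of It\^o paths on some filtered probability space is {\bf regular} if there is a finite random variable $K_*$ such that $|u_t|_2\le K_*$ a.s.\ for each $t$. It is a {\bf regular solution} for $v$ if moreover
\begin{equation}\label{ode}
X_t=X_r+\int_r^tv_\tau(X_\tau)\,d\tau\qquad\text{a.s., for all }r,t\in I.
\end{equation}
\end{definition}

\begin{theorem}\label{exists}
Let $2\le p<\infty$ and $1/p<\alpha\le1$. Assume that for some positive $\kappa\in L^1(I)$ and all $t\in I$
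\begin{align}
&\|a_t\|_{\alpha,p,2}+\|b_t\|_{\DD_{p,2}(L^2[0,1])}\le\kappa(t),\label{H1}\\
&E\exp\big(|b_t|_2^2/\kappa(t)^2\big)\le e.\label{H2}
\end{align}
Then $v$ generates a flow $T$ such that $t\mapsto T_{r,t}$ is a regular solution on the Wiener space for every $r$. In particular $T$ is adapted. Its densities are
\begin{equation}\label{density}
\frac{dT_{r,t}^*\mu}{d\mu}=\exp\int_r^t\delta v_\tau(T_{t,\tau})\,d\tau.
\end{equation}
Every regular solution $X$, on any filtered probability space, satisfies $X_t=T_{r,t}(X_r)$ a.s.
\end{theorem}

\begin{remarks}\rm\mbox{}
\begin{itemize}
\item[(a)] If $b=0$, then $T$ is the only adapted measure preserving flow generated by $v$. Indeed, each map of such a flow has an adapted inverse and so generates the filtration $(\calF_s)$. It is therefore an $(\calF_s)$--Brownian motion, that is, an It\^o path with $u=0$.
\item[(b)] Let $a=\int_0^\cdot\xi\,d\om+\int_0^\cdot\xi'ds$, with $\xi(s)$ and $\xi'(s)$ bounded in $\DD_{p,2}$ for some $p>2$. Since $\calL\int\xi\,d\om=\int(1+\calL)\xi\,d\om$, Burkholder's inequality gives $\|a\|_{1/2,p,2}<\infty$. This covers the coefficients of Driver's fields for the Levi-Civita connection. It also covers iterated integrals of any order with bounded kernels, whose gradients are in general not exponentially integrable.
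\item[(c)] For a time independent field, \eqref{H2} just asks that $E\exp\theta|b|_2^2<\infty$ for some $\theta>0$. It is only used to keep the drift from exploding.
\end{itemize}
\end{remarks}

Before the proof we rewrite \eqref{ode} as an equation for $R$ and $u$. Put
\[
|v|_*=|a|_\infty+|b|_2,\qquad[v]=\int_I\|\,|v_t|_*\|_p\,dt.
\]
If $[v]<\infty$ and $X$ is a regular family, then Lemma~\ref{girsanov}b) on the events $\{K_*\le K\}$ shows that
\begin{equation}\label{finite}
\int_I|v_\tau|_*(X_\tau)\,d\tau<\infty\qquad\text{a.s.}
\end{equation}

\begin{lemma}\label{system}
Let $[v]<\infty$. A regular family solves \eqref{ode} if and only if it has a version for which
\begin{equation}\label{sys}
\frac{d}{dt}R_t=a_t(X_t)R_t,\qquad\frac d{dt}u_t=R_t^Tb_t(X_t)
\end{equation}
in the integral sense. In this case $X$ has a version for which, almost surely, \eqref{ode} holds for all $r,t$ as a Bochner integral in $W$.
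\end{lemma}

\pf Omitting the argument $X_\tau$ of the coefficients,
\[
v_\tau(X_\tau)=\int_0^\cdot a_\tau R_\tau\,dB+\int_0^\cdot(a_\tau R_\tau u_\tau+b_\tau)\,ds.
\]
By \eqref{finite} both terms may be integrated in $\tau$ under the integral sign. For the first one, stop when $\int_I(\int_0^s|a_\tau|^2)^{1/2}d\tau$ reaches $n$. The integrand is then Bochner integrable in $\tau$ with values in $L^1(P;L^2[0,1])$, and the It\^o integral is bounded from the progressive elements of this space to $L^1(P;W)$. Comparing martingale and drift parts, \eqref{ode} is equivalent to
\[
R_t=R_r+\int_r^ta_\tau R_\tau\,d\tau,\qquad R_tu_t=R_ru_r+\int_r^t(a_\tau R_\tau u_\tau+b_\tau)\,d\tau.
\]
Take the right hand sides as versions. Since $a_\tau$ is skew symmetric, these equations are equivalent to \eqref{sys}. \qed

\noindent{\bf Proof of Theorem~\ref{exists}}: Fix $\alpha'\in(1/p,\alpha)$. By \eqref{H1} and Kolmogorov's criterion we may take $a_t$ continuous in $s$, and $|a_t|_\infty\le C\|a_t\|_{W^{\alpha',p}}$ by the Sobolev embedding. Consider the following three families of scalar functionals:
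\[
a_t^{ij}(s),\qquad\frac{a_t^{ij}(s)-a_t^{ij}(s')}{|s-s'|^{\alpha'+1/p}},\qquad\sum_jy_j\,(b_t,e_j)_{L^2}.
\]
Here $s,s'$ carry Lebesgue measure, $(e_j)$ is an orthonormal basis and $(y_j)$ is a standard Gaussian sequence. Together they define an element $F_t\in\DD_{p,2}(Y)$ for a suitable $Y=L^p(\mathfrak m)$, and
\begin{equation}\label{embed}
\|F_t\|_{p,2}\le C\kappa(t),\qquad|v_t(X)-v_t(X')|_*\le C\|F_t(X)-F_t(X')\|_Y
\end{equation}
for all It\^o paths $X,X'$. Here and below $|\cdot|_*$ is applied to the pair of coefficients evaluated at the path. Likewise $|v_t|_*\le C\|F_t\|_Y$, so $[v]<\infty$. Put $\Theta(\eta)=\int_I\Theta_{F_t}(\eta)\,dt$. By \eqref{Theta} and dominated convergence,
\begin{equation}\label{littleo}
\Theta(\eta)=o(\log(1/\eta))\qquad(\eta\to0).
\end{equation}
Both uniqueness and existence rest on the next estimate, in which only $v$ needs to be differentiable.

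\begin{proposition}\label{stab}
Let $X^1,X^2$ be regular solutions for fields $v^1,v^2$ with $[v^j]<\infty$, on the same space and with $X^1_r=X^2_r$. Let $D_t=D(X_t^1,X_t^2)$ and $\Omega_K=\{\sup_t|u_t^j|_2\le K,\ j=1,2\}$. Then for $c>0$ and $0<\eta\le\frac12$
\begin{equation}\label{stabest}
P\Big(\Omega_K,\ \sup_tD_t>c\Big)\le\frac{C_K}{\log(1+c/\eta)}\Big(\Theta(\eta)+\frac{[v^1-v]+[v^2-v]}{\eta}\Big).
\end{equation}
\end{proposition}

\noindent{\bf Proof of the Proposition}: We have $|R^1-R^2|=|\Id-(R^1)^TR^2|$, and by \eqref{sys} the derivative of $(R^1)^TR^2$ is $(R^1)^T(a^2(X^2)-a^1(X^1))R^2$. Together with the equation for $u$, this shows that $D_t$ is absolutely continuous and
\[
|\dot D_t|\le|v_t^1(X_t^1)-v_t^2(X_t^2)|_*+D_t\,|b_t^2(X_t^2)|_2.
\]
Consequently
\[
\Big|\frac d{dt}\log\Big(1+\frac{D_t}\eta\Big)\Big|\le\frac{|v_t(X_t^1)-v_t(X_t^2)|_*}{D_t+\eta}+|v_t|_*(X_t^2)+\frac2\eta\sum_{j=1}^2|v_t^j-v_t|_*(X_t^j).
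\]
Integrate over $I$ and take expectations on $\Omega_K$. The first term contributes at most $C_K\Theta(\eta)$, by \eqref{embed} and Proposition~\ref{compare}. The others are bounded by Lemma~\ref{girsanov}b), noting that $[v]\le C\Theta(\eta)$. Since $D_r=0$, Chebyshev's inequality gives \eqref{stabest}. \qed

Take $v^1=v^2=v$ in \eqref{stabest}, and let $\eta\to0$ and then $K\to\infty$. By \eqref{littleo}, two regular solutions which agree at one time agree at all times.

\medskip
We turn to existence. Fix $r$, work on the Wiener space with $B=\om$, and let $v^n$ have the delayed coefficients
\[
a_t^n(s)=a_t\big((s-\tfrac1n)^+\big),\qquad b_t^n(s)=b_t(s-\tfrac1n)\,\mathbf 1_{\{s\ge1/n\}}.
\]
Then $|v_t^n|_*\le|v_t|_*$ and $|b_t^n|_2\le|b_t|_2$, and $[v^n-v]\to0$ by dominated convergence. For fixed $n$ define regular families $X^{(j)}$ recursively. Let $X_t^{(0)}=\om$, and let $X^{(j+1)}$ be given by the linear equations
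\[
\dot R_t=a_t^n(X_t^{(j)})R_t,\qquad\dot u_t=R_t^Tb_t^n(X_t^{(j)}),\qquad R_r=\Id,\quad u_r=0.
\]
By \eqref{finite} they can be solved pathwise, and the solution is again a regular family. Because of the delay, induction shows that $X^{(j+1)}=X^{(j)}$ on $0\le s\le j/n$. Hence $X^n:=X^{(n+1)}$ is a regular solution for $v^n$.

To bound its drift, let $\Lambda(t)=\exp|\int_r^t\kappa|$ and $m_j(t)=\|\,|u_t^{(j)}|_2\|_2$. Lemma~\ref{girsanov}c) and \eqref{H2} give
\[
\big\|\,|b_t^n|_2(X_t^{(j)})\big\|_2\le\kappa(t)\big(1+\tfrac12m_j(t)^2\big)^{1/2}\le\kappa(t)(1+m_j(t)).
\]
So $1+m_j\le\Lambda$ implies $m_{j+1}(t)\le|\int_r^t\kappa\Lambda|=\Lambda(t)-1$. As $m_0=0$, the bound holds for all $j$, and
\begin{equation}\label{tight}
E\sup_t|u_t^n|_2\le\int_I\kappa\Lambda\,dt\qquad\text{for all }n.
\end{equation}

Apply \eqref{stabest} to $X^n$ and $X^{n'}$. Letting first $n,n'\to\infty$, then $\eta\to0$ and then $K\to\infty$, we see from \eqref{littleo} and \eqref{tight} that $\sup_tD(X_t^n,X_t^{n'})\to0$ in probability. Thus there is a regular family $X$ with $\sup_tD(X_t^n,X_t)\to0$ in probability. Let $\Omega'$ be the event on which this supremum is at most $\eta$ and the drifts of $X^n$ and $X$ have norms at most $K$ for all $t$. By Proposition~\ref{compare} and Lemma~\ref{girsanov}b),
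\[
E\Big[\int_I|v_t^n(X_t^n)-v_t(X_t)|_*\,dt\,;\ \Omega'\Big]\le C_K\big([v^n-v]+\eta\,\Theta(\eta)\big).
\]
Hence the integral tends to zero in probability, and we may pass to the limit in \eqref{sys}. So $X$ is a regular solution with $X_r=\om$. Set $T_{r,t}=X_t$. Properties i) and iii) of Definition~\ref{flowdef} follow from Lemmas~\ref{system} and~\ref{girsanov}b).

\medskip
Next let $Z=(R^0,u^0)$ be an It\^o path on any space, and write $T_{r,t}=(R_t,u_t)$. Then
\[
T_{r,t}(Z)=\big(R_t(Z)R^0,\ u^0+(R^0)^Tu_t(Z)\big)
\]
is a regular solution with the value $Z$ at time $r$. By uniqueness, every regular solution satisfies $X_t=T_{r,t}(X_r)$. Applied to the flow itself, this is property ii).

Finally, $T_{r,t}$ has the adapted inverse $T_{t,r}$, so its drift $R_tu_t$ is a progressive functional of $T_{r,t}$. Girsanov's formula for processes of diffusion type (\cite[Chapter 7]{LS}) gives
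\[
\log\frac{dT_{r,t}^*\mu}{d\mu}(T_{r,t})=\int_0^1u_t\cdot d\om+\frac12|u_t|_2^2.
\]
By \eqref{sys} and the interchange of integrals justified in Lemma~\ref{system}, the right hand side equals
\[
\int_r^t\int_0^1b_\tau(T_{r,\tau})\cdot R_\tau\,(d\om+u_\tau\,ds)\,d\tau=\int_r^t\delta v_\tau(T_{r,\tau})\,d\tau.
\]
Composing with $T_{t,r}$ we obtain \eqref{density}. \qed

\section{Smooth Vector Fields without a Flow}\label{counter}

We show next that neither of the two numbers in Theorem~\ref{exists} can be lowered.

\begin{theorem}\label{noflow}
Let $d=2$. For each of the properties (A) and (B) below there is a time independent, bounded, progressive, skew symmetric $a$ with that property, such that the divergence--free field $v=\int_0^\cdot a\,d\om$ generates no flow on any interval of positive length.
\begin{itemize}
\item[(A)] $\sup_{s,\om}|\nabla a(s)|<\infty$, and $a\in C^\infty([0,1];\DD_{p,\sigma})$ for all $p\in(1,\infty)$ and all $\sigma<2$.
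\item[(B)] $\sup_{s,\om}|\nabla^ma(s)|<\infty$ for all $m$, and $a\in C^\alpha([0,1];\DD_{p,m})$ for all $p\in(1,\infty)$, all $m$ and all $\alpha<1/p$.
\end{itemize}
\end{theorem}

\begin{remarks}\rm\mbox{}
\begin{itemize}
\item[(a)] In case (B), $\nabla^mv(s)$ is the sum of a bounded term and of the Hilbert space valued martingale $\int_0^s\nabla^ma\,d\om$, whose bracket is bounded. So $\sup_s|\nabla^mv(s)|$ has a Gaussian tail for every $m$. The gradient along $W$ in \cite[Theorem 5.3]{MZ} therefore cannot be traded for gradients along $H$, of any order.
\item[(b)] The hypotheses of \cite{GZ} centre on exponential moments of first derivatives. We have not compared their precise form with our examples. The theorem shows that such moments, if taken in the Cameron--Martin norm, are not sufficient by themselves.
\end{itemize}
\end{remarks}

\subsection{The Cascade}

Identify $\RR^2$ with $\CC$, so that skew symmetric matrices are imaginary numbers. A {\em block} is an interval of $[0,1]$ together with a smooth function $0\le\varphi\le1$ which is supported inside it and equals $1$ on its middle third. All these functions are rescalings of a single one. A {\em coordinate} of the block is a normalized increment $|\Delta|^{-1/2}\int_\Delta d\om$ over an interval $\Delta$ of the middle third. Coordinates over disjoint intervals are independent standard Gaussian vectors in $\RR^2$.

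Integration by parts shows that $A_\varphi\om=\int_0^\cdot\varphi\,d\om$ is a bounded operator on $W$. For real $\theta$ the map $e^{\ii\theta A_\varphi}\om=\int_0^\cdot e^{\ii\theta\varphi}d\om$ preserves $\mu$, changes only the increments inside the block, and multiplies its coordinates by $e^{\ii\theta}$. We say that it {\em rotates the block by $\theta$}.

A {\em gate} is a finite sum $\sum_j\ii\,\theta_j(\om)A_{\varphi_j}\om$ over disjoint blocks. Each $\theta_j$ must be a smooth bounded real function of finitely many coordinates, which lie to the left of the $j$th block and outside all the blocks of the gate. A gate is a tangent process with the coefficient $\ii\sum_j\theta_j\varphi_j(s)$. The $\theta_j$ are constant along its trajectories. Hence these are unique, and the time one map rotates the $j$th block by $\theta_j$. This map, also called a gate, is a measure preserving bijection.

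For $k\ge1$ let $I_k=[\frac12+2^{-k-1},\frac12+2^{-k}]$, and let $x_k$ denote the increments of $\om$ on $I_k$, the $k$th {\em level}. Note that $I_{k+1}$ lies to the left of $I_k$. For all $k\ge k_0$ we shall construct a function $f_k$ of the coordinates of $x_k$, with values in $[0,1]$, and a finite list of gates with blocks in $I_k$. Their angles will depend only on $x_k$ and on the number $\beta=f_{k+1}(x_{k+1})$. For fixed $\beta$, applying the gates in order gives a measure preserving bijection $\Psi_k^\beta$ of the $k$th level. We shall arrange that
\begin{equation}\label{flip}
\Psi_k^0=\Id,\qquad P\Big(\{f_k(x_k),f_k(\Psi_k^1x_k)\}\ne\{0,1\}\Big)\le C\eps_k,\qquad\sum_k\eps_k<\infty.
\end{equation}
In words, each level carries an approximate bit, which is flipped if the bit of the next level is $1$. For $k<k_0$ there are no gates and $\Psi_k^\beta=\Id$.

The gates are switched on by a clock. Make $[0,\frac12]$ a block, with function $\varphi_*$ and one coordinate $z_*$, and take $\arg z_*\in(-\pi,\pi]$. Let $\chi$ be smooth, equal to $1$ on $[1,2]$ and supported in $[\frac12,3]$. Let $a_{k,1},a_{k,2},\dots$ be the coefficients of the gates of level $k$. Divide $(2^{-k},2^{-k+1})$ into as many equal intervals as there are gates, and let $\zeta_{k,l}\ge0$ be a rescaled smooth bump of integral $1$ supported in the $l$th of them. Define
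\begin{equation}\label{field}
a=\ii\varphi_*+\sum_{k\ge k_0}a_k,\qquad a_k=\chi(|z_*|)\sum_l\zeta_{k,l}(\arg z_*)\,a_{k,l}.
\end{equation}

\begin{proposition}\label{cascade}
If \eqref{flip} holds and $a$ is bounded, then $v=\int_0^\cdot a\,d\om$ generates no flow.
\end{proposition}

\pf Suppose there is a flow $T$. Since $v$ is time independent, by concatenation we may assume that $I=[0,2]$. Almost surely $v(\om)$ is given by the pointwise formula $\ii A_{\varphi_*}\om+\chi\zeta_{k,l}\cdot(\text{gate})$, with at most one gate active. By Definition~\ref{flowdef}iii) and Fubini's theorem, almost every trajectory solves the equation for this pointwise version.

Take $\om$ in $\Omega_*=\{1<|z_*|<2,\ 1<\arg z_*<2\}$ and follow its trajectory backward from time $2$ to time $0$. The clock block turns at unit speed, so $\arg z_*$ decreases from a value above $1$ to a value in $(-1,0)$. While $\arg z_*$ crosses $(2^{-k},2^{-k+1})$ the gates of level $k$ are undone one after the other, and level $k+1$ has not yet moved. At all other times level $k$ is at rest. So the trajectory is uniquely determined, and the levels of $T_{2,0}(\om)$ are
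\begin{equation}\label{yk}
y_k=\big(\Psi_k^{\beta_{k+1}}\big)^{-1}x_k,\qquad\text{where }\beta_k=f_k(x_k).
\end{equation}
Now $T_{0,2}\circ T_{2,0}$ is the identity a.s., and the increments on $[0,\frac12]$ are independent of $x=(x_k)$. Fixing them by Fubini's theorem, we find that $x$ is a.s.\ a measurable function of $y=(y_k)$. We show that this is false.

Given $(x_k)_{k\ge m}$, the map $(x_k)_{k<m}\mapsto(y_k)_{k<m}$ is triangular and measure preserving. Hence $(y_k)_{k<m}$ has the same law as $(x_k)_{k<m}$ and is independent of $\beta_m$. Also, \eqref{flip} and the invariance of the measure under $\Psi_m^1$ give
\[
P(\beta_m=0)\ge\tfrac12(1-C\eps_m),\qquad P(\beta_m=1)\ge\tfrac12(1-C\eps_m).
\]
Choose $l\ge k_0$ with $C\sum_{k\ge l}\eps_k<\frac14$, and put $e_k=\mathbf 1_{\{f_k(y_k)=1\}}$. If $\beta_{k+1}\in\{0,1\}$ and $\{f_k(y_k),f_k(\Psi_k^1y_k)\}=\{0,1\}$, then $\beta_k=e_k\oplus\beta_{k+1}$, where $\oplus$ is addition modulo $2$. So for $m>l$, outside an event of probability at most $C\sum_{l\le k<m}\eps_k$,
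\[
\beta_m\in\{0,1\}\quad\Longrightarrow\quad\beta_l=e_l\oplus\dots\oplus e_{m-1}\oplus\beta_m.
\]
Let $g$ be any $\{0,1\}$--valued function of $(y_k)_{k<m}$. By independence, $\beta_m$ equals $1\oplus g\oplus e_l\oplus\dots\oplus e_{m-1}$ with probability at least $\frac12(1-C\eps_m)$. Therefore $P(\mathbf 1_{\{\beta_l=1\}}\ne g)\ge\frac14$. As $m$ and $g$ are arbitrary, the event $\{\beta_l=1\}$ is not measurable with respect to $y$. \qed

\subsection{Construction of the Levels}

\noindent{\bf Proof of Theorem~\ref{noflow}}: At level $k$ we use the parameters
\[
n=n_k=2^{k^2},\qquad\eps=\eps_k=2^{-k^{3/2}},\qquad\nu=n^2\eps^{-3}.
\]
The symbol $o(1)$ refers to $k\to\infty$, with $p$ and the number of derivatives fixed. Thus $2^k$ and $1/\eps$ are $n^{o(1)}$, and $n_{k+1}=n^{1+o(1)}$. For every $c>0$ we have $\eps\le c^{k+1}$ eventually. The first level $k_0$ is taken large. Fix a smooth radial function $w:\CC\to[0,1]$ which equals $1$ on $|z|\le1$, vanishes on $|z|\ge2$ and satisfies $|\nabla^mw|\le C_mw^{1/2}$. The usual bump built from $e^{-1/x}$ will do.

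Level $k$ consists of $N$ independent {\em cells} $Z_1,\dots,Z_N$, where $N$ is chosen below. Each cell is a vector $z=(z_0,\dots,z_q)$ of coordinates, and the gates act in the same way on all cells. Attached to the level is a point $\rho=(\rho_0,\dots,\rho_q)$.

\medskip
\noindent{\em Case (A).} Here $q=0$ and $\rho_0=n$. The interval $I_k$ is a single block with $N$ coordinates. There is a single gate, which rotates this block by $\beta\pi/\nu$.

\medskip
\noindent{\em Case (B).} Here $q=k$, $\rho_0=kn$ and $\rho_1=\dots=\rho_q=n$. Divide $I_k$ into $N(q+1)$ equal blocks with one coordinate each, listed from left to right, cell after cell. The gate $G_1$ rotates the block of $z_1$ by
\[
\beta\pi\nu^{-1}n^{-(q-1)/2}\,w(z_0-\rho_0).
\]
For $2\le j\le q$ the gate $G_j$ rotates the block of $z_j$ by
\[
g(z_0,z_{j-1})=n^{1/2}\,w(z_0-\rho_0)\,w(z_{j-1}-n)\,\arg z_{j-1}.
\]
On the support of $w(\cdot-n)$ the function $\arg$ and its derivatives are $O(1/n)$, so
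\begin{equation}\label{gbound}
|\nabla^mg|\le C_mn^{-1/2},\qquad m\ge0.
\end{equation}
The gates are applied in the order $G_q^{-1},\dots,G_2^{-1},G_1,G_2,\dots,G_q$. They cancel when $\beta=0$. In general they send $z$ to $z'$ with $z_j'=e^{\ii\gamma_j}z_j$, where $\gamma_0=0$, $\gamma_1$ is the angle of $G_1$, and
\[
\gamma_j=g(z_0,z_{j-1}')-g(z_0,z_{j-1}),\qquad2\le j\le q.
\]
Let $O=\{|z_j-\rho_j|\le\frac12\text{ for all }j\}$. For $z\in O$ the cutoffs $w$ equal $1$ at $z$ and, inductively, at $z'$. Hence $\gamma_j=n^{1/2}\gamma_{j-1}$ for $j\ge2$, and $\gamma_q=\beta\pi/\nu$. The chain thus amplifies an extremely small angle, although all its coefficients are small and smooth.

\medskip
From now on we treat both cases together. The map $\Psi_k^1$ acts on each cell by a bijection $\Psi$ of $\CC^{q+1}$ preserving the Gaussian measure. On $O$ it multiplies $z_j$ by $e^{\ii\gamma_j}$, with constants $0\le\gamma_j\le\gamma_q=\pi/\nu$, and it moves only coordinates with $\rho_j=n$. Define
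\[
\Xi(z)=\prod_{j=0}^qw\big(\rho_j(z_j-\rho_j)\big),\qquad M(z)=\prod_{j=0}^qw\big(\tfrac12\rho_j(z_j-\rho_j)\big),\qquad\psi=\Xi\,\sin(\nu\arg z_q).
\]
Then $|\psi|\le1$ and $M=1$ on the support of $\Xi$. Conjugating $z_q$ shows that $E\psi=0$. Since $\rho_j$ and $\nu/n$ are $n^{1+o(1)}$,
\begin{equation}\label{psider}
|\nabla^m\psi|+|\nabla^mM|\le n^{m+o(1)}M^{1/2}.
\end{equation}
On the disc $|z_j-\rho_j|\le4/\rho_j$ the Gaussian density is within an absolute factor of its value at the centre. The mean of $\sin^2(\nu\arg z_q)$ over $|z_q-n|\le1/n$ tends to $\frac12$, because $\nu/n^2\to\infty$. So for an absolute constant $c>0$ and large $k$,
\begin{equation}\label{psilow}
\|\psi\|_2^2\ge c^{q+1}EM\ge\eps\,EM,\qquad EM\ge c^{q+1}\prod_j\rho_j^{-2}e^{-\rho_j^2/2}.
\end{equation}

The support of $\Xi$ lies in $O\cap\Psi(O)$, so $\psi$ and $\psi\circ\Psi$ both vanish outside $O$. On $O$ the sine changes sign under $\Psi$, whence
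\[
|\psi\circ\Psi+\psi|\le|\Xi\circ\Psi-\Xi|\le C(q+1)n^2/\nu=C(q+1)\eps^3.
\]
The left hand side is nonzero on a set of measure at most $2EM$. By \eqref{psilow}, for large $k$,
\begin{equation}\label{psiflip}
\|\psi\circ\Psi+\psi\|_2\le\eps^2\|\psi\|_2.
\end{equation}

The function $\psi$ lives on a very rare event. We make it visible by summing over many cells. Let $h:\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put $N=\lceil\eps^{-2}\|\psi\|_2^{-2}\rceil$ and
\[
S=\frac1{\sqrt N\,\|\psi\|_2}\sum_{l=1}^N\psi(Z_l),\qquad V=\frac{\eps^2}{N\|\psi\|_2^2}\sum_{l=1}^NM(Z_l),\qquad f_k=h(S/\eps)\,h(3-2V).
\]
Since $E|\psi|^3\le\|\psi\|_2^2$, the Berry--Esseen theorem gives $P(|S|<2\eps)\le C\eps$. By \eqref{psiflip} and independence, $P(|S\circ\Psi_k^1+S|>\eps)\le\eps^2$. By \eqref{psilow}, $EV\le\eps$, so $V$ and $V\circ\Psi_k^1$ each exceed $1$ with probability at most $\eps$. Outside these four events one of $f_k$ and $f_k\circ\Psi_k^1$ equals $0$ and the other equals $1$. This proves \eqref{flip}.

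On the support of $f_k$ we have $V\le2$, that is, $\sum_lM(Z_l)\le2N\|\psi\|_2^2\eps^{-2}$. Derivatives coming from different cells are orthogonal. So \eqref{psider} gives on this set, for $m\ge1$,
\[
|\nabla^mS|^2\le2\eps^{-2}n^{2m+o(1)},\qquad|\nabla^mV|^2\le\frac{2\eps^2}{N\|\psi\|_2^2}\,n^{2m+o(1)}\le n^{2m+o(1)}.
\]
By the chain rule,
\begin{equation}\label{fder}
\sup|\nabla^mf_k|\le n^{m+o(1)},\qquad\text{and hence}\qquad\sup|\nabla^mf_{k+1}|\le n^{m+o(1)}.
\end{equation}

It remains to estimate the terms $a_k$ of \eqref{field}. They have disjoint supports in $s$. Since a level has at most $2k$ gates, the clock factors and their derivatives are $n^{o(1)}$.

In case (A), \eqref{fder} gives $\sup_{s,\om}|\partial_s^j\nabla^ma_k|\le n^{m-2+o(1)}$ for all fixed $j$ and $m$. So $a$ and $\nabla a$ are bounded. By facts (i) and (ii), $\sup_s\|\partial_s^ja_k(s)\|_{p,\sigma}\le n_k^{\sigma-2+o(1)}$ for $0\le\sigma<2$, and this is summable in $k$. Hence (A) holds.

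In case (B), at most two gates act at any given $s$. The $m$th derivative of the angle of $G_1$ is at most $n^{m-2-(k-1)/2+o(1)}$, and the other angles satisfy \eqref{gbound}. Thus for every fixed $m$
\[
\sup_{s,\om}|\nabla^ma_k|\le n^{-1/2+o(1)},
\]
which is the first claim of (B). For the second, let $\lambda=k^2n^2/2$. The variable $a_k(s)$ vanishes unless the coordinate $z_0$ of the cell containing $s$ satisfies $|z_0-kn|\le2$. This event has probability at most $e^{-(1+o(1))\lambda}$. On the other hand $\sum_j\rho_j^2/2=(1+\frac1k)\lambda$, so \eqref{psilow} gives $N\le e^{(1+o(1))\lambda}$. The blocks therefore have length at least $e^{-(1+o(1))\lambda}$, and
\[
\|a_k(s)\|_{p,m}\le e^{(-1/p+o(1))\lambda},\qquad\|\partial_sa_k(s)\|_{p,m}\le e^{(1-1/p+o(1))\lambda}.
\]
It follows that $\|a_k\|_{\alpha,p,m}\le e^{(\alpha-1/p+o(1))\lambda}$, which is summable in $k$ for $\alpha<1/p$. Hence (B) holds.

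In both cases $a$ is bounded, and Proposition~\ref{cascade} completes the proof. \qed

\section{Additional Remarks}\label{add}

\subsection*{I.\ The transport equation}

Let $\mathbf A$ be the operator on $H$ which multiplies $\dot h(s)$ by $a(s)$. The equation $\partial_tf=\delta(\mathbf A\nabla f)$, studied in \cite[Section 6]{MZ}, has the weak form
\begin{equation}\label{transport}
E[f_t\Phi]=E[f_0\Phi]+\int_0^tE\big[f_\tau\langle v,\nabla\Phi\rangle\big]\,d\tau,\qquad\Phi\in\calS.
\end{equation}

\begin{proposition}
For both fields of Theorem~\ref{noflow}, equation \eqref{transport} has a bounded solution on $[0,2]$ with $f_0=0$ and $f_2\ne0$.
\end{proposition}

\pf For $\om\in\Omega_*$ let $X_t(\om)$, $0\le t\le2$, be the backward trajectory described in the proof of Proposition~\ref{cascade}, with $X_2(\om)=\om$. Each $X_t$ rotates the clock block and, given that block, acts on the levels by a measure preserving map. So the image of $\mu|_{\Omega_*}$ under $X_t$ is dominated by $\mu$. In particular $\int_0^2\|v(X_t)\|_W\,dt<\infty$ a.s., and the trajectory solves the integral equation across the instant at which $\arg z_*=0$.

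With $l$ and $y$ as in that proof, let $G=\mathbf 1_{\Omega_*}\big(\mathbf 1_{\{\beta_l=1\}}-P(\beta_l=1\,|\,y)\big)$, which is not zero. Let $f_t\,\mu$ be the image of $G\mu$ under $X_t$. Then $|f_t|\le1$, the chain rule gives \eqref{transport}, and $f_2=G$. Finally, $X_0$ is a function of $y$ and of the clock block, given which $G$ has mean zero. Hence $f_0=0$. \qed

\subsection*{II.\ What remains open}

The uniqueness in Theorem~\ref{exists} holds among regular semimartingale solutions. We do not know whether the same hypotheses exclude additional anticipating solutions, or imply uniqueness of bounded solutions of \eqref{transport}. The borderline $\alpha=1/p$ and the range $p<2$ are not settled here. For anticipating fields Theorem~\ref{noflow} gives an obstruction, but we have no counterpart of Theorem~\ref{bernstein}, whose proof depends on It\^o's isometry.

\begin{thebibliography}{99}
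\bibitem{AF} L. Ambrosio and A. Figalli, On flows associated to Sobolev vector fields in Wiener spaces: an approach \`a la DiPerna--Lions, {\sl J. Funct. Anal. \bf 256} (2009), 179--214.
\bibitem{AT} L. Ambrosio and D. Trevisan, Well-posedness of Lagrangian flows and continuity equations in metric measure spaces, {\sl Anal. PDE \bf 7} (2014), 1179--1234.
\bibitem{BM} V. Bogachev and E. Mayer-Wolf, Absolutely continuous flows generated by Sobolev class vector fields in finite and infinite dimensions, {\sl J. Funct. Anal. \bf 167} (1999), 1--68.
\bibitem{CC} F. Cipriano and A.B. Cruzeiro, Flows associated to tangent processes on the Wiener space, {\sl J. Funct. Anal. \bf 166} (1999), 310--331.
\bibitem{CDL} G. Crippa and C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, {\sl J. Reine Angew. Math. \bf 616} (2008), 15--46.
\bibitem{Cru} A.B. Cruzeiro, \'Equations diff\'erentielles sur l'espace de Wiener et formules de Cameron--Martin non lin\'eaires, {\sl J. Funct. Anal. \bf 54} (1983), 206--227.
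\bibitem{CM} A.B. Cruzeiro and P. Malliavin, Renormalized differential geometry on path space: structural equation, curvature, {\sl J. Funct. Anal. \bf 139} (1996), 119--181.
\bibitem{Dep} N. Depauw, Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan, {\sl C. R. Math. Acad. Sci. Paris \bf 337} (2003), 249--252.
\bibitem{DL} R.J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, {\sl Invent. Math. \bf 98} (1989), 511--547.
\bibitem{D92} B.K. Driver, A Cameron--Martin type quasi-invariance theorem for Brownian motion on a compact Riemannian manifold, {\sl J. Funct. Anal. \bf 110} (1992), 272--376.
\bibitem{D99} B.K. Driver, The Lie bracket of adapted vector fields on Wiener spaces, {\sl Appl. Math. Optim. \bf 39} (1999), 179--210.
\bibitem{FL} S. Fang and D. Luo, Transport equations and quasi-invariant flows on the Wiener space, {\sl Bull. Sci. Math. \bf 134} (2010), 295--328.
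\bibitem{GZ} F. Gong and J. Zhang, Flows associated to adapted vector fields on the Wiener space, {\sl J. Funct. Anal. \bf 253} (2007), 647--674.
\bibitem{Hsu} E.P. Hsu, Quasi-invariance of the Wiener measure on the path space over a compact Riemannian manifold, {\sl J. Funct. Anal. \bf 134} (1995), 417--450.
\bibitem{HUZ} Y. Hu, A.S. \"Ust\"unel and M. Zakai, Tangent processes on Wiener space, {\sl J. Funct. Anal. \bf 192} (2002), 234--270.
\bibitem{KT} A. Khelif and A. Tarica, Stochastic manifolds, arXiv:1312.0117.
\bibitem{LS} R.S. Liptser and A.N. Shiryaev, {\sl Statistics of Random Processes I}, 2nd ed., Springer, 2001.
\bibitem{MZ} E. Mayer-Wolf and M. Zakai, The divergence of Banach space valued random variables on Wiener space, {\sl Probab. Theory Related Fields \bf 132} (2005), 291--320. Cited with the numbering of arXiv:math/0312455; correction in arXiv:0710.4483.
\bibitem{P} G. Peters, Anticipating flows on the Wiener space generated by vector fields of low regularity, {\sl J. Funct. Anal. \bf 142} (1996), 129--192.
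\bibitem{St1} E.M. Stein, Interpolation of linear operators, {\sl Trans. Amer. Math. Soc. \bf 83} (1956), 482--492.
\bibitem{St2} E.M. Stein, {\sl Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.
\bibitem{Ts} B. Tsirelson, An example of a stochastic differential equation having no strong solution, {\sl Theory Probab. Appl. \bf 20} (1975), 416--418.
\bibitem{U} A.S. \"Ust\"unel, {\sl An Introduction to Analysis on Wiener Space}, Lecture Notes in Math. 1610, Springer, 1995.
\bibitem{Z} M. Zakai, Rotations and tangent processes on Wiener space, {\sl S\'eminaire de Probabilit\'es XXXVIII}, Springer, 2005; arXiv:math/0301351.
\end{thebibliography}
\end{document}
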